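\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newenvironment{proof}[1][Proof]
 {\par\noindent{\it #1\/: }\ignorespaces}
 {\hspace*{\fill}$\square$\par\vskip10pt}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}

\begin{document}

\title{Castelnuovo's bound for real algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the genus of a smooth real curve of large degree $d$ in $\PP^r$
in terms of the number $\delta$ of its pseudo-lines, for $r=4$ and all
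$r\geq 6$. The exact maximum is found when
$d/2<\delta\leq(1-\varepsilon)d$, and the extremal curves are shown to lie
on rational normal scrolls. The leading term of the maximum is found for
every $\delta$.
\end{abstract}

\section{Introduction and preliminaries}

\subsection{Introduction}

Real curves are assumed here to be smooth, projective and geometrically
integral. Let $X\subset\PP^r_\RR$ be a non-degenerate real curve of degree
$d$ and genus $g$. A connected component of $X(\RR)$ is a pseudo-line if
the real hyperplane sections have odd degree on it. We write $\delta$ for
the number of pseudo-lines. It is at most $d$ and has the parity of $d$.

Over $\CC$, the numbers $d,g,r$ are governed by the inequalities of
Clifford and Castelnuovo. Huisman found that the first one is improved by
the presence of pseudo-lines. For a divisor $D$, let $\delta(D)$ count the
components of $X(\RR)$ on which $D$ has odd degree.

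\begin{thm}\cite[Th. 3.2]{Hu}
If $X(\RR)$ has at least $g$ components, every effective special divisor
$D$ satisfies $\dim|D|\leq\frac12(\deg D-\delta(D))$.
\end{thm}

The divisors which violate this inequality on other real curves are the
very special divisors studied by Monnier \cite{Mo1,Mo2,Mo3}. He classified
the non-simple ones in \cite{Mo2}. The simple ones lead to the real form of
Castelnuovo's problem: how large can $g$ be, given $d$, $r$ and $\delta$?
The only restriction of this kind that we know of comes from the plane,
where any two pseudo-lines meet. A general projection and the genus formula
give
\begin{equation}\label{plane}
g\leq\binom{d-1}{2}-\binom{\delta}{2}.
\end{equation}
This is how simple very special nets are excluded in \cite[\S 3]{Mo2}.
Inequality (\ref{plane}) does not involve $r$. Castelnuovo's bound, whose
leading term is $d^2/(2r-2)$, does not involve $\delta$.

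We give a sharp bound involving both. Throughout the paper $k=[r/2]$, and
$$G(d,r,a)=(a-1)(d-1)-(r-1)\binom a2 .$$

\begin{thm}\label{main}
Let $r=4$ or $r\geq6$, and let $\varepsilon>0$. There is an integer
$d_0=d_0(r,\varepsilon)$ with the following property. Let $d\geq d_0$, let
$d/2<\delta\leq(1-\varepsilon)d$, and set
$$a=2\left[\frac{d-\delta}{2k}\right].$$
\begin{description}
\item[(i)] A non-degenerate real curve $X\subset\PP^r_\RR$ of degree $d$
with at least $\delta$ pseudo-lines has genus $g\leq G(d,r,a)$.
\item[(ii)] If equality holds, $X$ lies on a real rational normal surface
scroll and meets the rulings in $a$ points.
\item[(iii)] If $\delta\equiv d \bmod 2$, equality holds for some curve
with exactly $\delta$ pseudo-lines.
\end{description}
\end{thm}

At the level of the leading term, no restriction on $\delta/d$ remains.

\begin{cor}\label{asymptotic}
Fix $r=4$ or $r\geq6$. Let $0\leq\delta\leq d-2k$ with
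$\delta\equiv d\bmod2$. As $d\to\infty$, uniformly in $\delta$, the maximal
genus of a non-degenerate real curve of degree $d$ in $\PP^r_\RR$ with
$\delta$ pseudo-lines is
$$\Big(\alpha-\frac{r-1}2\,\alpha^2+o(1)\Big)d^2,\qquad
\alpha=\min\Big(\frac{d-\delta}{kd},\ \frac1{r-1}\Big).$$
\end{cor}

Thus, for odd $r\geq 7$, Castelnuovo's leading term is unchanged up to
$\delta=d/2$, and is replaced by $2\delta(d-\delta)/(r-1)$ beyond.

The method does not settle $r=3$ and $r=5$ (see Remark \ref{threefive}).
Nor does it give the exact maximum when $d-\delta=o(d)$, a range which
contains the very special divisors of fixed dimension. We do not compute
$d_0$.

Section 2 deals with scrolls. In Section 3, we show that any $k+1$
pseudo-lines produce a real secant plane, and we compare this with the
number of complex secant planes. The comparison requires a surface through
$X$ that does not have too many such planes. Sections 4 and 5 treat the
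remaining surfaces, by finding a moving curve which lies in a hyperplane
section together with its conjugate. The two cases are combined in
Section 6.

\subsection{Preliminaries}

A real surface $F$ is smooth, projective and geometrically integral, and
has real points. Points, curves and sections are complex unless they are
called real, and a bar denotes conjugation. A divisor class is called
effective if it has a nonzero section. For a divisor $H$ on $F$ we put
$V=H^0(F_\CC,\OO(H))$. We write $V(-\Gamma)$ for the sections vanishing on
a curve $\Gamma$, and $V(-2q)$ for those vanishing to order at least $2$ at
a point $q$. If $|H|$ is base point free, an irreducible curve imposing
$\rho$ conditions on $V$ satisfies $H\cdot\Gamma\geq\rho-1$.

On a smooth projective variety over $\RR$, the parity of the degree of a
zero-cycle on a given component of the real locus is invariant under
rational equivalence. This follows from the case of curves
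\cite[Lem. 4.1]{G-H}. A component of a real curve on $F$ is $H$-odd if the
real divisor $H$ has odd degree on it. A divisor of the form $P+\bar P$ is
even on every component.

We use the following extension of Halphen's theorem.

\begin{thm}\cite{CCD}\label{halphen}
Fix $s\geq r-1$. An irreducible non-degenerate curve of degree $d\gg0$ in
$\PP^r_\CC$ which lies on no surface of degree $<s$ has genus at most
$d^2/(2s)+O(d)$.
\end{thm}

We also need a linear version of Kneser's theorem. Let $\Sigma$ be a finite
set in a projective space. After a choice of coordinate vectors, the
quadratic forms restrict to a subspace of $\CC^\Sigma$. There is a finest
partition of $\Sigma$ for which this subspace is the direct sum of its
restrictions to the parts. We call these parts the blocks of $\Sigma$. A
block with more than one point is linearly dependent.

\begin{thm}\cite[\S3]{MZ}\label{kneser}
A block imposing $i$ conditions on linear forms imposes at least $2i-1$
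conditions on quadratic forms.
\end{thm}

For the classical theory of curves we refer to \cite{ACGH}, for
intersection theory to \cite{Fu}, and for positivity on surfaces to
\cite{La}.

\section{Real curves on scrolls}

In this section $r\geq4$. Let $F$ be the minimal resolution of a rational
normal surface scroll in $\PP^r$, possibly a cone. Let $H$ be the
hyperplane class and $f$ the ruling. Since $H^2=r-1$ and
$K_F=-2H+(r-3)f$, a smooth curve of degree $d$ with $X\cdot f=a$ has genus
$G(d,r,a)$. Note that
\begin{equation}\label{increase}
G(d,r,a+1)-G(d,r,a)=d-1-(r-1)a .
\end{equation}

\begin{lem}\label{scroll}
Let $X$ be a non-degenerate real curve on a real scroll, with $\delta$
pseudo-lines, and let $a=X\cdot f$. Then either $a$ is even and
$ka\leq d-\delta$, or $\delta\leq a\leq d/k$.
\end{lem}

\begin{proof}
Any $k$ rulings lie in a hyperplane. So $H-kf$ is effective and
$ka\leq d$. If every pseudo-line is $f$-odd, then $\delta\leq a$.

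Suppose that a pseudo-line $C$ is $f$-even. The surface $F(\RR)$ is a
circle bundle over a circle, and $C$ has the class of a fibre in
$H_1(F(\RR),\ZZ/2)$. The other components of $X(\RR)$ are disjoint from
$C$, so they are $f$-even too. Hence $a$ is even and all the pseudo-lines
are $(H-kf)$-odd, which gives $\delta\leq d-ka$.
\end{proof}

The first alternative always occurs.

\begin{prop}\label{examples}
Let $a\geq2$ be even, let $\delta\geq 0$ have the parity of $d$, and assume
$d-ka\geq\max(\delta,1)$. There is a non-degenerate real curve in
$\PP^r_\RR$ of degree $d$ and genus $G(d,r,a)$ with exactly $\delta$
pseudo-lines.
\end{prop}

\begin{proof}
Take the real scroll of type $(r-1-k,k)$. The class $M=H-(r-1-k)f$ is base
point free of degree $k$. With $b=d-ka$, the class $aM+bf$ is very ample of
degree $d$. It contains the union of $a/2$ pairs of conjugate general
members of $|M|$, of $(b-\delta)/2$ pairs of conjugate rulings and of
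$\delta$ general real rulings. The real locus of this union consists of
$\delta$ lines, made of smooth points, and of finitely many isolated
points. Take a small smooth real perturbation. The lines become
pseudo-lines, and the isolated points yield only contractible components.
\end{proof}

\begin{rema}
{\rm For $r=2k+1$, $a=4$ and $\delta=d-4k\geq k+2$, the hyperplane section
of this curve is very special. The corresponding curves in $\PP^3$ appear
in \cite[\S3]{Mo3}.}
\end{rema}

\section{Real secant planes}

Let $H$ be a real divisor on a real surface $F$. For
$q=(q_1,\ldots,q_t)\in F^t$ we put $V_q=V(-2q_1-\cdots-2q_t)$.

\begin{defn}
Let $U\subset V$ be a subspace. A point $(p_1,\ldots,p_n)\in F^n$ is a
$U$-circuit if the evaluations at the $p_i$, as linear forms on $U$,
satisfy a unique relation up to a scalar, and no coefficient of this
relation is zero.

We say that $H$ satisfies $(C_e)$ if, whenever $n\geq1$, $t\geq0$,
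$n+2t\leq e$ and $q\in F^t$ is general, the set of $V_q$-circuits in $F^n$
has dimension at most $n$.
\end{defn}

We denote the homogeneous Hermite polynomials by
$$\He_e(d,x)=\sum_{0\leq t\leq e/2}
(-1)^t\frac{e!}{t!\,2^t\,(e-2t)!}\,x^t\,d^{\,e-2t}.$$
The next proposition extends (\ref{plane}), to which the case $e=2$
corresponds. Its left-hand side is a variant of Castelnuovo's formula for
secant planes \cite[Ch. VIII]{ACGH}. Real secant planes of $M$-curves are
studied, with another purpose, by Kummer and Sinn \cite{KS}.

\begin{prop}\label{count}
Assume that $H$ satisfies $(C_e)$. Let $X\subset F$ be a very ample real
curve having $\delta$ components which are $H$-odd and two-sided in
$F(\RR)$. Then
$$\He_e(H\cdot X,X^2)\geq\delta^e .$$
\end{prop}

\begin{proof}
Choose general real curves $X_1,\ldots,X_e\in|X|$ close to $X$. They meet
transversally, and no three have a common point. A general member of $|X|$
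lowers the dimension of any given constructible set. So $(C_e)$ implies:
\begin{description}
\item[$(*)$] if $q_1,\ldots,q_t$ are points of $X_i\cap X_j$ for $t$
disjoint pairs $\{i,j\}$, then any product of some of the remaining curves
contains only finitely many $V_q$-circuits.
\end{description}

In $Y=X_1\times\cdots\times X_e$, the loci $\{p_i=p_j\}$ are smooth of
codimension $2$. Two of them are disjoint if they share an index. Blow them
up to obtain $\tilde Y$, with exceptional divisors $\Delta_{ij}$. For a set
$S$ of indices, the graphs of the $p_i$, $i\in S$, form a subscheme of
$\tilde Y\times F$ which is flat over $\tilde Y$. Let $E_S$ be the vector
bundle of sections of $H$ on its fibres. Each $E_S$ is a quotient of
$E=E_{\{1,\ldots,e\}}$. With $H_i=p_i^*H$, there is an exact sequence
$$0\to E\to\bigoplus_i\OO(H_i)\to\bigoplus_{i<j}\OO_{\Delta_{ij}}\to0 .$$
Let $\xi$ be the tautological bundle on the variety $\PP(E)$ of rank one
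quotients. The image of $c_1(\xi)^{2e-1}$ on $\tilde Y$ is the part of
degree $e$ of
$$c(E^\vee)^{-1}=\prod_i(1+H_i)\prod_{i<j}(1-\Delta_{ij}+\Delta_{ij}^2).$$
We have $H_i\Delta_{ij}=0$, and $\Delta_{ij}\Delta_{il}=0$ for $j\neq l$.
Moreover $-\Delta_{ij}^2$ is the pull-back of the zero-cycle
$[X_i\cap X_j]$ of $X_i\times X_j$. Therefore, in the Chow group of $Y$
over $\RR$, the image of $c_1(\xi)^{2e-1}$ is
$$z=\sum_{m}(-1)^{|m|}\prod_{\{i,j\}\in m}[X_i\cap X_j]
\prod_{l\notin\bigcup m}[H\cap X_l],$$
where $m$ runs over the sets of disjoint pairs of indices. The degree of
$z$ is $\He_e(H\cdot X,X^2)$.

Choose on each $X_i$ a component $C_i$ close to one of the $\delta$ given
components of $X(\RR)$. Since these are disjoint and two-sided, $C_i$ and
$C_j$ meet in an even number of points. So only the term $m=\emptyset$ is
odd on $C_1\times\cdots\times C_e$. Thus $z$ is odd on $\delta^e$
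components of $Y(\RR)$, and it remains to show that $z$ is effective over
$\RR$.

\medskip\noindent
{\it Claim:} $\xi$ has a nonzero section on every irreducible subvariety
$Z\subset\PP(E)_\CC$.

The space $V$ gives sections of $\xi$, and we may assume that they all
vanish on $Z$. Suppose that $Z$ lies over exactly $t$ of the $\Delta_{ij}$.
The corresponding points $q_1,\ldots,q_t$ are constant on $Z$. A general
point of $Z$ is a linear form, zero on $V$, on the sections of $H$ over a
scheme made of double points at the $q_j$ and of $e-2t$ simple points.
Restricting this form to $V_q$, we see that each simple point with a
nonzero coefficient belongs to a $V_q$-circuit of simple points. By $(*)$,
it is constant on $Z$. Let $S$ consist of the indices of these points and
of the $t$ pairs. The quotient $E|_Z\to\xi|_Z$ factors through $E_S|_Z$
generically, hence everywhere. Over $Z$, the schemes defining $E_S$ lie in
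a fixed finite subscheme of $F$. So $E_S|_Z$ and $\xi|_Z$ are globally
generated, and the claim follows.

\medskip
Now $c_1(\xi)\cap[Z]$ is effective for every integral closed
$\RR$-subscheme $Z$. Indeed, if $Z_\CC$ is irreducible the section can be
taken real, and otherwise we push forward from one of the two complex
components. Applying this $2e-1$ times shows that $z$ is effective.
\end{proof}

\section{Surfaces with too many secant planes}

This section is purely complex. We show that if $(C_{k+1})$ fails, then
many hyperplanes contain a curve along which some hyperplane is tangent to
$F$. The method is that of Terracini's lemma and of contact loci, as in
\cite{CC}.

\begin{lem}\label{terracini}
Let $M_1,\ldots,M_n$ be smooth locally closed subvarieties of $F$, and let
$Z\subset\prod M_i$ be an irreducible variety of $U$-circuits. For
$p\in Z$, let $U_p$ be the space of $u\in U$ such that $u|_{M_i}$ vanishes
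to order at least $2$ at $p_i$ for all $i$. Take $p\in Z$ and $u\in U_p$
general. Let $Q_i$ be the Hessian of $u|_{M_i}$ at $p_i$, and let $\Phi$ be
the component through $p$ of $\{p'\in Z: u\in U_{p'}\}$. Then
\begin{description}
\item[(i)] $\codim_U U_p\leq n-1+\sum\dim M_i-\dim Z$;
\item[(ii)] $\Phi$ is smooth at $p$, and
$T_p\Phi=T_pZ\cap\bigoplus\ker Q_i$;
\item[(iii)] $\dim\Phi\geq\dim Z-\frac12\sum\rk Q_i$.
\end{description}
\end{lem}

\begin{proof}
Trivialize $H$ near the $p_i$ and write the relation as
$\sum\lambda_i w(p_i)=0$ for $w\in U$. Differentiating along $Z$ gives
\begin{equation}\label{derive}
\sum\lambda_i\,dw(v_i)=0\quad\hbox{for all }v\in T_pZ,
\quad\hbox{if }w(p_1)=\cdots=w(p_n)=0 .
\end{equation}
Since the $p_i$ impose $n-1$ conditions, this proves (i).

After shrinking $Z$, the pairs $(p,u)$ form a vector bundle $I$ over $Z$.
A tangent vector $(v,w)$ to $I$ satisfies $w(p_i)=0$ and
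$dw|_{T_{p_i}M_i}=-Q_i(v_i,\cdot)$. So $(v,0)$ is tangent to $I$ exactly
when $v_i\in\ker Q_i$ for all $i$, and (ii) follows from the generic
smoothness of $I\to U$. By (\ref{derive}), $T_pZ$ is totally isotropic for
$\bigoplus\lambda_iQ_i$. This gives (iii).
\end{proof}

The irreducible curves $\Gamma$ with $V(-2\Gamma)\neq0$ form a bounded
family. Apart from finitely many of them, they are the members of finitely
many families $(\Gamma_b)_{b\in B}$, where $B$ is a smooth irreducible
locally closed subvariety of the Hilbert scheme, $\dim B>0$, and
$\dim V(-\Gamma_b)$ is constant. Let $W\subset V$ be the union of all these
spaces $V(-\Gamma_b)$. It is a constructible cone.

\begin{prop}\label{contact}
Let $U\subset V$ have dimension at least $2n-1$. If $Z\subset F^n$ is an
irreducible variety of $U$-circuits with $\dim Z\geq n+1$, then
$$\dim(W\cap U)\geq\dim U-n+2 .$$
\end{prop}

\begin{proof}
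Suppose that a projection $p_i:Z\to F$ is not dominant. Then $n\geq2$, and
a general fibre gives a family of $U(-p_i)$-circuits in $F^{n-1}$ of
dimension at least $n$. We conclude by induction on $n$. So we assume that
all the projections are dominant.

Apply Lemma \ref{terracini} with $M_i=F$. By (i), the general $u$ is not
zero. Put $\phi=\dim\Phi$, and let $S$ be the set of indices $i$ such that
$p_i$ is not constant on $\Phi$. For $i\in S$, the point $p_i$ describes an
irreducible curve $\Gamma_i$ along which $u$ is singular. Since $p_i$ is
general in $F$, we have $V(-\Gamma_i)\subset W$. Since $p_i$ is general in
$\Gamma_i$, the zero set of $u$ near $p_i$ is the smooth curve $\Gamma_i$.
Its tangent line $L_i$ lies in $\ker Q_i$. Hence $\sum\rk Q_i\leq2n-|S|$,
and the lemma gives
\begin{equation}\label{phi}
\phi\geq1+\frac{|S|}2,\qquad
\dim\Big(T_pZ\cap\bigoplus_{i\in S}L_i\Big)=\phi .
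\end{equation}

Let $U'$ be the space of $w\in U$ which vanish at all the $p_i$ and satisfy
$dw(L_i)=0$ for $i\in S$. It contains $u$. We apply the lemma a second
time, to $\Phi$, taking for $M_i$ the smooth locus of $\Gamma_i$ if
$i\in S$ and the point $p_i$ otherwise. Part (i) gives
\begin{equation}\label{uprime}
\dim U'\geq\dim U-(n-1+|S|-\phi).
\end{equation}
By (iii) and (\ref{phi}), a general $w\in U'$ vanishes on a family of
circuits in $\Phi$ of positive dimension, hence on one of the $\Gamma_i$.
Thus $U'\subset W$.

Now let $(p,u)$ vary. The pairs $(p,w)$ with $w\in U'$ sweep out an
irreducible variety $J$ of dimension at least $n+1+\dim U'$. Let
$\Psi\subset Z$ be the component, through a general point $(p,w)$, of the
fibre of $J\to U$. Along $\Psi$ each $p_i$ stays on the curve $\{w=0\}$, so
the $i$-th projection of $T_p\Psi$ has dimension at most $1$.

For $i\in S$, this projection lies in $L_i$. This is clear if
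$dw(p_i)\neq0$. If $dw(p_i)=0$ on $J$ and $p_i$ moves along $\Psi$, then
$w$ is singular along the curve described by $p_i$. By Bertini's theorem,
this curve lies in the base locus of $U'$, hence in $\{u=0\}$. So it is
$\Gamma_i$.

By (\ref{phi}) we get $\dim\Psi\leq\phi+n-|S|$. Together with
(\ref{uprime}), this shows that the image of $J$ in $U$ has dimension at
least $\dim U-n+2$.
\end{proof}

\begin{cor}\label{small}
If $\dim V\geq2k+1$ and $\codim_VW\geq k$, then $H$ satisfies $(C_{k+1})$.
\end{cor}

\begin{proof}
Suppose that the condition fails for some $n,t$ with $n+2t\leq k+1$. We
have $\dim V_q\geq\dim V-3t\geq2n-1$. Vanishing at $t$ general points
lowers the dimension of $W$ by $t$. So Proposition \ref{contact} gives
$$\dim V-3t-n+2\leq\dim(W\cap V_q)\leq\dim V-k-t .$$
Hence $n+2t\geq k+2$, a contradiction.
\end{proof}

\section{Conjugate curves in a hyperplane section}

The curves found above need not be real, and neither need their families.
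To use them against pseudo-lines, we must put a curve and its conjugate in
the same member of $|H|$. We begin with a lemma on rational surfaces.

\begin{lem}\label{rational}
Let $M$ be a nef divisor on a smooth complex rational surface, with $M^2>0$
and $-K\cdot M\geq8$. Assume that $M$ is not pulled back from $\PP^2$ by a
birational morphism. Then there is a base point free pencil of rational
curves $f$ with $M\cdot f\leq M^2/4$.
\end{lem}

\begin{proof}
Put $\theta=M^2/8$, and take a rational number $t<1/\theta$ very close to
$1/\theta$. Then $(K+tM)\cdot M<0$, so $K+tM$ is not pseudo-effective. The
images of $M$ under birational morphisms are nef. Hence the minimal model
program for $K+tM$ contracts $(-1)$-curves only, and ends with a ruled
surface or with $\PP^2$. In the first case, the ruling satisfies
$M\cdot f<2/t$, so $M\cdot f\leq2\theta$.

In the second case, the image of $M$ has degree $n\leq3\theta$. Let $m_i$
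be its multiplicities at the centres of the blow-ups. The largest one,
$m\geq1$, is attained at a point of $\PP^2$. The lines through this point
satisfy $M\cdot f=n-m$. Suppose that $n-m>2\theta$. Then $m<n/3$, so
$n\geq4$. Since $\sum m_i\leq3n-8$, we get
$$4(n-m)>M^2\geq n^2-m(3n-8),$$
that is, $(n-4)(n-3m)<0$. This is impossible.
\end{proof}

From now on $H$ is real, $|H|$ is base point free and maps $F$ birationally
onto its image, and $\dim V\geq2k+1$.

\begin{prop}\label{conjugate}
Assume that $\codim_VW\leq k-1$, and that only finitely many irreducible
curves impose at most $k$ conditions on $V$. Then there is a nef divisor
$P$ such that $H\cdot P\geq k$ and $H-P-\bar P$ is effective.
\end{prop}

\begin{proof}
One of the families $(\Gamma_b)_{b\in B}$ defining $W$ satisfies
$$c+h\geq\dim V-k+1,\qquad\hbox{where }c=\dim B,\ h=\dim V(-\Gamma_b).$$
Since $h\leq\dim V-k-1$, we have $c\geq2$. The conclusion is preserved by
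push-forward, so we may blow up $F$ over $\RR$ and shrink $B$. We assume in
this way that the family and its conjugate have no base point.

Let $\Gamma=\Gamma_b$ be a general member of the family, and let $\Gamma'$
be a general member of the conjugate family, chosen independently. If
$H-\Gamma-\Gamma'$ is effective, then so is $H-\Gamma-\bar\Gamma$ by
semicontinuity, and $P=\Gamma$ works. Hence we assume that
\begin{equation}\label{non}
H-\Gamma-\Gamma'\hbox{ is not effective.}
\end{equation}
As $H-2\Gamma$ is effective, it follows that $\Gamma-\Gamma'$ is not
effective.

The tangent space $T=T_bB\subset H^0(\OO_\Gamma(\Gamma))$ defines a
rational map $\varphi:\Gamma\to\PP^{c-1}$ with non-degenerate image. In
particular $\Gamma^2\geq c-1>0$. The points of $\Xi=\Gamma\cap\Gamma'$ are
general on both curves. The intersection is transversal: some element of
$T$ has a simple zero at a general point $p$, so the tangent direction
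varies among the curves through $p$. By the Hodge index theorem,
$$|\Xi|=\Gamma\cdot\Gamma'\geq\Gamma^2 .$$
We put $\Sigma=\varphi(\Xi)$.

We need two auxiliary surfaces. Let $F_1$ be the variety of pairs $(p,D)$,
where $p\in F$ is general and $D$ is an irreducible component of the
hypersurface $\{b\in B:p\in\Gamma_b\}$. It is irreducible, because the
total space of the family is. Let $F_0$ be the variety of these
hypersurfaces $D$. Infinitely many distinct irreducible curves have only
finitely many common points. So both maps
$$F\longleftarrow F_1\stackrel{\psi}{\longrightarrow}F_0$$
are generically finite, say of degrees $\mu$ and $\nu$ respectively. Let
$\Gamma_0\subset F_0$ be the closure of $\{D:b\in D\}$. We choose smooth
projective models for which the maps are morphisms and the curves
$\Gamma_0$ have no base point. Then $\psi^*\Gamma_0$ maps birationally onto
$\Gamma$. So the $\Gamma_0$ are irreducible and move in a family of
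dimension $c$. This and the Hodge index theorem on $F_1$ give
\begin{equation}\label{squares}
h^0(\OO_{\Gamma_0}(\Gamma_0))\geq c,\qquad\Gamma_0^2\geq c-1,\qquad
\Gamma^2\geq\mu\nu\,\Gamma_0^2 .
\end{equation}
The conjugate family gives likewise $\bar\psi:\bar F_1\to\bar F_0$.

\medskip\noindent
{\it Claim 1:} $\Sigma$ spans $\PP^{c-1}$ and imposes at most $2c-3$
conditions on quadrics.

A nonzero element of $T$ vanishing on $\Xi$ would give a section of
$\OO_\Gamma(\Gamma-\Gamma')$. Since $\Gamma'$ is nef and big, we have
$H^1(F,\OO(-\Gamma'))=0$. So this section would lift to $F$, which is
excluded. Hence $\Sigma$ spans.

By (\ref{non}), the spaces $V(-\Gamma)$ and $V(-\Gamma')$ meet in $0$. Both
vanish on $\Xi$, so $\Xi$ imposes at most $\dim V-2h\leq2c-3$ conditions on
$V$. Choose a local holomorphic family of nonzero sections
$u_b\in V(-2\Gamma_b)$. Differentiation with respect to $b$ lowers the
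multiplicity along $\Gamma_b$ by one, so we may assume that it is exactly
$2$. Write $u_b=\gamma_b^2\sigma_b$, where $\gamma_b$ is an equation of
$\Gamma_b$. The second derivatives of $u_b$ belong to $V$ and restrict on
$\Gamma$ to the products $2vv'\sigma_b$, with $v,v'\in T$. As $\sigma_b$
has no zero on $\Xi$, the claim follows.

\medskip\noindent
{\it Claim 2:} $|\Sigma|\leq2c-3$.

By Claim 1, it suffices to show that each block of $\Sigma$ is a single
point. Suppose not. The triples $(\Gamma,\Gamma',p)$ with $p\in\Xi$ form a
generically finite cover of $B\times\bar B$. This cover then has a
component $I$ on which $\varphi(p)$ lies, in general, in a block with
several points. There is a component $F_2$ of $F_1\times_F\bar F_1$ such
that $I$ consists of the choices of $x\in F_2$ and of curves
$\Gamma,\Gamma'$ whose lifts pass through the images of $x$.

Take $c-1$ general points of $F_2$. The curves $\Gamma$ through their
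images depend on one parameter, and so do the curves $\Gamma'$. This makes
$2c$ parameters in all. Since $\Gamma\cap\Gamma'$ is finite, we obtain in
this way a general pair $(\Gamma,\Gamma')$. Forgetting $\Gamma'$ leaves
$c+(c-1)$ parameters, so the $c-1$ points are general on $\Gamma$. Thus
$\Sigma$ contains $c-1$ general points of $\varphi(\Gamma)$, each in a
block with several points.

Consider a block containing $i\geq1$ of them. If $i\leq c-2$, their span
contains no other point of $\varphi(\Gamma)$, by the general position
theorem \cite[Ch. III, \S1]{ACGH}. Being dependent, the block then imposes
at least $i+1$ linear conditions, hence at least $2i+1$ conditions on
quadrics by Theorem \ref{kneser}. If this holds for all such blocks, the
total is at least $2c-1$. If instead $i=c-1$, the same theorem gives $2c-1$
conditions when the block spans $\PP^{c-1}$. When it does not span, it
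gives $2c-3$ conditions and there is a further block. Each case contradicts
Claim 1.

\medskip\noindent
{\it Claim 3:} $\mu=1$, and $\CC(F_0)\subset\CC(F)$ is stable under
conjugation.

Let $p,p'\in\Xi$ satisfy $\varphi(p)=\varphi(p')$. Once $\Gamma$ and $p$
are fixed, there are finitely many possibilities for $p'$, whereas
$\Gamma'$ is general in a component of the family of curves through $p$. So
every curve of this component passes through $p'$. This means that the
lifts of $p$ and $p'$ along $\Gamma'$ have the same image by $\bar\psi$.
Hence the fibres of $\Xi\to\Sigma$ have at most $\nu$ points. By
(\ref{squares}) and Claim 2, we get $2c-3\geq\mu(c-1)$, so $\mu=1$.

Now $p'$ lies in the finite set $\bar\psi^{-1}(\bar\psi(p))$, which does
not depend on $\Gamma$. The same argument then gives $\psi(p')=\psi(p)$.
So the fibres of $\Xi\to\Sigma$ have at most $\nu'$ points, where $\nu'$ is
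the degree of $(\psi,\bar\psi)$ onto its image. It divides $\nu$, and
$2c-3\geq(\nu/\nu')(c-1)$. Therefore $\nu'=\nu$, which proves the claim.

\medskip
We may thus assume that $\psi:F\to F_0$ is a morphism of real surfaces,
with $\Gamma=\psi^*\Gamma_0$ and $\Gamma'=\psi^*\Gamma_0'$. We have
$$\Gamma_0^2\leq\Gamma_0\cdot\Gamma_0'=|\Xi|/\nu\leq|\Sigma|\leq2c-3 .$$
Clifford's inequality holds on the integral Gorenstein curve $\Gamma_0$. By
(\ref{squares}), it shows that $\OO_{\Gamma_0}(\Gamma_0)$ is non-special.
Put $s=-K_{F_0}\cdot\Gamma_0$. Riemann--Roch gives $2c\leq\Gamma_0^2+s$,
whence
\begin{equation}\label{s}
\Gamma_0^2\leq\Gamma_0\cdot\Gamma_0'\leq\Gamma_0^2+s-3 .
\end{equation}
In particular $s\geq3$, and $F_0$ is birationally ruled. In both cases
below we take $P=\psi^*f$, where $f$ is a general member of a pencil. Then
$P$ is nef, and $H\cdot P\geq k$ because some component of $P$ imposes more
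than $k$ conditions on $V$.

First, assume that $F_0$ is not rational. Its ruling is unique, hence real,
and has infinitely many real smooth fibres $f$. Put $a=\Gamma_0\cdot f$.
On a relatively minimal model, the image of $\Gamma_0$ is numerically
$-\frac a2K'+a'f$, where $K'$ is the relative canonical class and
$K'^2=0$. The multiplicities $m_i$ at the centres of the blow-ups are at
most $a$. Since the base has positive genus, $s\leq2a'-\sum m_i$. So
$$2c-3\geq\Gamma_0^2=2aa'-\sum m_i^2\geq as\geq3a,$$
and $a+1\leq c$. Some limit of the curves $\Gamma_0$ therefore passes
through $a+1$ points of $f$, and contains $f$. By semicontinuity,
$H-2\psi^*f$ is effective. We conclude by taking $f$ real.

Second, assume that $F_0$ is rational. The curves $\Gamma_0$ and
$\Gamma_0'$ are not linearly equivalent, so they are not numerically
equivalent. By the Hodge index theorem and (\ref{s}), we get $s\geq4$. The
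divisor $M=\Gamma_0+\Gamma_0'$ is not pulled back from $\PP^2$, since
otherwise its two nef summands would be too, with the same degree. Lemma
\ref{rational} gives a pencil of rational curves with
$$\Gamma_0\cdot(f+\bar f)=M\cdot f\leq\Gamma_0^2+\frac{s-3}2 .$$
The class $R=2\Gamma_0-f-\bar f$ then satisfies
$(K_{F_0}-R)\cdot\Gamma_0<0$ and
$$\chi(R)=2\Gamma_0^2+s-1-2M\cdot f+f\cdot\bar f\geq2 .$$
So $R$ is effective, and so is
$H-\psi^*(f+\bar f)=(H-2\Gamma)+\psi^*R$.
\end{proof}

The following theorem sums up the last two sections.

\begin{thm}\label{surfaces}
Let $H$ be a real divisor on a real surface $F$, such that $|H|$ is base
point free, birational, and of dimension at least $2k\geq4$. Then one of
the following holds.
\begin{description}
\item[(i)] $H$ satisfies $(C_{k+1})$.
\item[(ii)] There is a nef divisor $P$ such that $2H\cdot P\geq k$ and
$H-P-\bar P$ is effective.
\item[(iii)] $k\geq3$, and there is a nef divisor $P$ such that
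$2H\cdot P=k-1$ and $H-P-\bar P$ is effective and satisfies $(C_2)$.
\end{description}
\end{thm}

\begin{proof}
By Corollary \ref{small} and Proposition \ref{conjugate}, we may assume
that infinitely many irreducible curves impose at most $k$ conditions on
$V$. They are components of members of $|H|$, so some of them form a family
of positive dimension. Its general member imposes $\rho$ conditions, with
$2\leq\rho\leq k$. Let $P$ be the sum of $j=[k/\rho]$ general members. Then
$V'=V(-P-\bar P)$ has dimension at least $2k+1-2j\rho\geq1$, and
$$2H\cdot P\geq2j(\rho-1)=(j+1)\rho-2+(j-1)(\rho-2)\geq k-1 .$$
So (ii) holds unless $2H\cdot P=k-1$ and $k=(j+1)\rho-1$. In that case
$k\geq3$ and $\dim V'\geq2\rho-1\geq3$. If $V'$ maps $F$ onto a surface,
then $(C_2)$ holds and we have (iii). If $V'$ maps $F$ onto a curve, some
nonzero element of $V'$ vanishes on a general fibre and on its conjugate.
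Adding a component of this fibre to $P$ gives (ii).
\end{proof}

\section{Real curves of maximal genus}

We first compare the count of Section 3 with the genus of the curves on
scrolls.

\begin{lem}\label{hermite}
Let $r=4$ or $r\geq6$. Let $0<\alpha\leq1/(2k)$ and $\lambda=1-k\alpha$. If
$$2\alpha-(r-1)\alpha^2\leq y\leq1/r,$$
then $\He_e(1,y)<\lambda^e$ for some $e\leq k+1$.
\end{lem}

\begin{proof}
Assume the contrary. Let $z_0,\ldots,z_k$ be the roots of the Hermite
polynomial $\He_{k+1}(z,1)$. The orthogonal polynomials $\He_e(z,1)$,
$e\leq k+1$, are all positive at $z=1/\sqrt y$, so $yz_i^2<1$ for all $i$.
The roots are symmetric about $0$. Hence, for $0\leq x\leq y$,
\begin{equation}\label{series}
-\frac{\log\He_{k+1}(1,x)}{k+1}=\sum_{p\geq1}\frac{N_p\,x^p}{2p},
\qquad N_p=\frac1{k+1}\sum_iz_i^{2p}.
\end{equation}
In particular $\He_{k+1}(1,x)$ decreases on $[0,y]$, and is at least
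$\lambda^{k+1}$ there.

For $r=4,6,7$, take $x=2\alpha-(r-1)\alpha^2$. The difference
$\lambda^{k+1}-\He_{k+1}(1,x)$ equals respectively
$$\alpha^2(3-8\alpha),\qquad6\alpha^2(2-8\alpha+\alpha^2),\qquad
3\alpha^2(2-12\alpha-9\alpha^2).$$
The first two are positive. So is the third, because $x\leq1/7$ forces
$\alpha<1/8$. This is a contradiction.

For $k\geq4$, take $x=2\alpha\lambda=2w/k$, where $w=\lambda(1-\lambda)$.
We have $x\leq y$ since $r-1\leq2k$. As $\lambda\geq1/2$,
$$-\log\lambda=\sum_{p\geq1}\binom{2p}p\frac{w^p}{2p}.$$
In view of (\ref{series}), it suffices to prove
$N_p\geq\binom{2p}p(k/2)^p$ for all $p$, with one strict inequality.
Newton's identities give
$$N_1=k,\qquad N_2=k(2k-1),\qquad N_3=k(5k^2-7k+3),$$
$$N_4=k(14k^3-37k^2+39k-15).$$
The inequality holds for $p=1$, and strictly for $p=2,3$. Moreover
$$N_4-2kN_3=k(4k^3-23k^2+33k-15)>0 .$$
The ratio $N_{p+1}/N_p$ is non-decreasing by the Cauchy--Schwarz
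inequality, so it exceeds $2k$ for $p\geq3$. Since
$\binom{2p+2}{p+1}<4\binom{2p}p$, we are done by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Statement (iii) is Proposition \ref{examples}. Let $X$ have at least
$\delta$ pseudo-lines and genus $g\geq G(d,r,a)$. Then $g/d^2$ is bounded
below by a positive constant. By Theorem \ref{halphen}, $X$ lies on an
irreducible surface of bounded degree. For large $d$ this surface is
unique, hence defined over $\RR$, and $X$ is not in its singular locus.

Suppose that the surface has degree $r-1$. Since $r\neq5$, it is a rational
normal scroll. As $\delta>d/2\geq d/k$, Lemma \ref{scroll} gives
$X\cdot f\leq a$. We have $(r-1)a\leq2(d-\delta)\leq d-1$. So, by
(\ref{increase}), $X\cdot f=a$ and $g=G(d,r,a)$. It remains to exclude a
sequence of such curves, with $d\to\infty$, on surfaces of bounded degree
at least $r$.

By resolution of the generic fibre and noetherian induction, these surfaces
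have real resolutions $F$ which are fibres of finitely many smooth
projective families over $\RR$. Let $H$ be the pull-back of the hyperplane
class. There are a real very ample divisor $A$ and a fixed integer $m$ such
that $mH-A$ is effective and $mA\pm K_F$ are ample. The numbers $A^2$,
$A\cdot H$ and $\dim H_1(F(\RR),\ZZ/2)$ are bounded.

The strict transform of $X$ is isomorphic to $X$. For degree reasons, it is
not a component of a member of $|mH-A|$. Hence $A\cdot X$ and $K_F\cdot X$
are $O(d)$, and $X^2=2g+O(d)>0$. The class $X+(2m+4)A$ is the sum of
$K_F+4A$ and a nef class, so it is very ample \cite[\S1.8]{La}. Add to $X$
a real member of $|(2m+4)A|$ without real points, given by a sum of
squares, and let $X'$ be a small smooth real perturbation of the union.
Disjoint one-sided circles are independent in $H_1(F(\RR),\ZZ/2)$. So $X'$
has at least $\delta-O(1)$ components which are $H$-odd and two-sided.
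Furthermore $H\cdot X'=d+O(1)$ and $X'^2=2g+O(d)$.

Passing to a subsequence, we assume that $H^2\geq r$ is constant, that
$\delta/d\to\lambda$ and that $X'^2/d^2\to y$. Put $\alpha=(1-\lambda)/k$,
so that $0<\alpha\leq1/(2k)$. The hypothesis on $g$ and the Hodge index
theorem give
\begin{equation}\label{y}
2\alpha\lambda\leq2\alpha-(r-1)\alpha^2\leq y\leq1/H^2\leq1/r .
\end{equation}
Let $t$ be the smaller root of $(X'-tH)^2=0$. The class $X'-tH$ has square
zero and non-negative degree, so it is non-negative on nef divisors. The
ratio $t/d$ tends to the smaller root $\beta\leq1/H^2$ of
$y=2\beta-H^2\beta^2$. Thus
\begin{equation}\label{beta}
X'\cdot P\geq(\beta+o(1))\,d\;H\cdot P\qquad\hbox{for all nef }P .
\end{equation}
By (\ref{y}), we have $2\beta-r\beta^2\geq2\alpha-(r-1)\alpha^2$. The
function $2x-(r-1)x^2$ increases on $[0,1/(r-1)]$, which contains $\alpha$
and $\beta$. Hence $\beta>\alpha$, and then
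\begin{equation}\label{gap}
2(\beta-\alpha)\geq r\beta^2-(r-1)\alpha^2\geq\alpha^2 .
\end{equation}

We may assume that the same case of Theorem \ref{surfaces} occurs for all
terms of the sequence.

In case (i), Proposition \ref{count} gives $\He_e(1,y)\geq\lambda^e$ for
all $e\leq k+1$. This contradicts Lemma \ref{hermite}.

In case (ii), the class $H-P-\bar P$ has a real effective member. It does
not contain $X'$, and it meets every $H$-odd component. By (\ref{beta}) we
get $\lambda\leq1-k\beta<1-k\alpha=\lambda$, which is absurd.

In case (iii), we apply Proposition \ref{count} to $H-P-\bar P$ with $e=2$.
By (\ref{beta}), this gives $y\leq(1-(k-1)\beta)^2-\lambda^2$. Since
$k\geq3$, (\ref{gap}) shows that
$0\leq1-(k-1)\beta\leq\lambda+\alpha-\alpha^2$. As $2\lambda\geq1$, we
obtain
$$y\leq2\lambda(\alpha-\alpha^2)+(\alpha-\alpha^2)^2<2\alpha\lambda,$$
contrary to (\ref{y}).
\end{proof}

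\begin{proof}[Proof of Corollary \ref{asymptotic}]
The lower bound follows from Proposition \ref{examples}. For the upper
bound, it suffices to treat a sequence of curves with $d\to\infty$ and
$\delta/d\to\lambda$. We also write $\alpha$ for the limit of $\alpha$. If
$\delta>d/2$ we use Theorem \ref{main}. When $\lambda=1$, we apply it to
$[(1-\varepsilon)d]$ of the pseudo-lines and let $\varepsilon\to0$.

Assume that $\delta\leq d/2$. Then $\alpha\geq1/(2k)$, so
$2\alpha-(r-1)\alpha^2\geq1/(2k)\geq1/r$. By Theorem \ref{halphen}, we need
only consider curves on scrolls. For these, we may assume that
$X\cdot f/d\to x$, and then $2g/d^2\to2x-(r-1)x^2$. This expression is
maximal at $x=1/(r-1)$. By Lemma \ref{scroll}, the result follows unless
$\lambda\leq x\leq1/k$ and $(1-\lambda)/k<1/(r-1)$. These inequalities
force $r=4$ and $\lambda>1/3$. But then $x$ is farther from $1/3$ than
$\alpha=(1-\lambda)/2$, and the result follows again.
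\end{proof}

\begin{rema}\label{threefive}
{\rm For $r=3$ and $r=5$, the curves on scrolls give
$y=2\lambda(1-\lambda)/k$, and at this value
$$\He_{k+1}(1,y)=\lambda^{k+1}+(1-\lambda)^{k+1}.$$
So Proposition \ref{count} falls short by the last term. We do not know
whether the bound of Theorem \ref{main} holds in these two dimensions.}
\end{rema}

\end{document}
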